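\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\title{On Sondow's problem for values of $E$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let an $E$-function with rational coefficients take an irrational value at a rational point. We prove that only finitely many partial sums of its Taylor series are continued fraction convergents of that value, and that the $n$th partial sum has reduced denominator $n!^{1+o(1)}$. Both facts follow from an irrationality measure of Ridout type in which the set of primes is unbounded. We also obtain an analogue of the Bugeaud--Corvaja--Zannier gcd theorem for sequences such as the factorials and the derangement numbers. The proofs use graded Hermite--Pad\'e approximants whose degrees are chosen to create a large common factor.
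\end{abstract}

\maketitle

\section{Introduction}

Let $f(z)=\sum_{j\ge0}a_jz^j/j!$ be an $E$-function with rational coefficients, and let $r$ be a rational number for which $f(r)$ is irrational. Write the partial sums in lowest terms as
\begin{equation}\label{partial}
\frac{p_n}{q_n}=\sum_{j=0}^n\frac{a_jr^j}{j!},\qquad q_n\ge1 .
\end{equation}
How small can $q_n$ be, and can $p_n/q_n$ be a convergent of the continued fraction of $f(r)$ infinitely often?

The problem starts with Sondow \cite{Sondow}, who conjectured that $2$ and $8/3$ are the only partial sums of $\sum 1/j!$ that are convergents of $e$. Sondow and Schalm \cite{SS} bounded the total cancellation in several consecutive partial sums, and deduced that almost all partial sums are not convergents. Berndt, Kim and Zaharescu \cite{BKZ1} proved the conjecture by a $p$-adic study of the convergents, which are known explicitly for $e$. In \cite{BKZ2} they posed the problem for other series, among them exponential series twisted by a real Dirichlet character and hypergeometric series; see also \cite{BKPZ}. They showed that coincidences are very rare and made a number of conjectures on how many there are. To our knowledge, finiteness has remained open even for $e^r$ with a general rational $r$.

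The optimal irrationality exponent does not decide the question. Chudnovsky \cite{Chud} announced that $f(r)$ has irrationality exponent $2$. Zudilin \cite{Zudilin} proved this under additional hypotheses, and Fischler and Rivoal \cite{FR} proved it in general. Their theorem gives $q_n\ge n!^{1/2-o(1)}$. But $n!^{1/2+o(1)}$ is exactly the size of the denominator of a convergent at distance about $1/n!$ from $f(r)$.

Our main result, Theorem \ref{main}, improves the exponent $2$ whenever the denominator has a large factor in common with $n!$. It has the following consequence.

\begin{theorem}\label{sums}
Let $f$ be an $E$-function with rational coefficients, let $r\in\Q$, and suppose that $f(r)$ is irrational. Then the partial sums \eqref{partial} satisfy
\[
q_n=n!^{\,1+o(1)},\qquad \left|f(r)-\frac{p_n}{q_n}\right|=n!^{\,-1+o(1)}\qquad(n\to\infty).
\]
In particular, $p_n/q_n$ is a convergent of $f(r)$ for only finitely many $n$.
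\end{theorem}

A rational number has only finitely many convergents. So the finiteness problem is settled, at every rational point, for the exponential series, for $\sum\chi(j)z^j/j!$ with $\chi$ a real Dirichlet character, and for the hypergeometric series ${}_kF_l$ with $k\le l$ and rational parameters. The estimate for $q_n$ appears to be new already for $e$. We do not determine the exact number of coincidences. Nor do we treat the series attached to elliptic curves in \cite{BKZ2}, since the proof needs a differential equation.

The central step is Theorem \ref{forms}, which produces non-vanishing linear forms with a prescribed power of $n!$ as the denominator of each coefficient. The approximants are a version of the graded Pad\'e approximants of \cite{Chud,Zudilin,FR}, with unequal degrees and unequal orders of vanishing. In place of Shidlovskii's lemma we use the splitting of a vector bundle on the projective line. Three known ideas enter here. The first is that a connection bounds the gaps in a splitting type, as in Bolibruch's work \cite{AB}. The second is the control of differential submodules by their exponents, as in Bertrand and Beukers \cite{BB}. The third is the choice of a subobject by its slope, as in Faltings and W\"ustholz \cite{FW}.

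The same linear forms apply in several variables. In the last section we use them to bound the greatest common divisors of polynomial expressions in $n!$, $\lfloor n!\,e\rfloor$, the derangement numbers and similar sequences.

\section{Main result}

An \emph{$E$-function with rational coefficients} is a series $\sum_{j\ge0}a_jz^j/j!\in\Q[[z]]$ with the following properties. It satisfies a non-zero linear differential equation over $\Q(z)$, and there is a constant $c$ such that $|a_n|$ and the least common denominator of $a_0,\dots,a_n$ are at most $c^{n+1}$ for all $n$. These series form a $\Q[z]$-algebra $\cE$, which is stable under $d/dz$ and under $z\mapsto rz$ for $r\in\Q$; see \cite{Shid}. Hence
\[
\EE:=\{f(1):f\in\cE\}
\]
is a $\Q$-subalgebra of $\R$, and it contains $f(r)$ for all $f\in\cE$ and $r\in\Q$. For integers $q\ge1$ and $n\ge2$, put
\[
\theta(q,n):=\frac{\log\gcd(q,n!)}{\log n!}\in[0,1].
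\]

\begin{theorem}\label{main}
Let $\xi\in\EE$ be irrational, and let $C\ge1$ and $\varepsilon>0$. If $n$ is large enough in terms of $\xi$, $C$ and $\varepsilon$, then
\begin{equation}\label{mainineq}
\left|\xi-\frac pq\right|>\frac{n!^{\,\theta(q,n)^2-\varepsilon}}{q^2}
\end{equation}
for all integers $p,q$ with $1\le q\le n!^{\,C}$.
\end{theorem}

The fraction $p/q$ need not be reduced. Choosing $n$ with $(n-1)!<q\le n!$, one recovers the exponent $2$ of \cite{FR}. The additional factor is analogous to the one in Ridout's theorem on algebraic numbers \cite{Ridout}, but there the primes come from a fixed finite set, while here all primes up to $n$ contribute. For denominators divisible by $n!$, the bound \eqref{mainineq} is optimal up to $\varepsilon$, by Dirichlet's theorem applied to $n!\,\xi$. We do not claim optimality for $0<\theta<1$.

Let $\|x\|$ be the distance from $x$ to the nearest integer, and let $S(q)$ be the least positive integer $n$ with $q\mid n!$.

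\begin{corollary}\label{cor}
Let $\xi\in\EE$ be irrational. Then $\|n!\,\xi\|=n!^{\,-o(1)}$. Moreover, for every $A>0$, all but finitely many convergents $p/q$ of $\xi$ satisfy $q^A<S(q)!$.
\end{corollary}

For the convergents of $e$ with $q>1$, the inequality $q^2<(S(q)+1)!$ is \cite[Lemma 2.1]{SS}.

\section{Preliminaries and notation}

We shall often use that $c^n=n!^{\,o(1)}$ for fixed $c>0$, and that $\lceil an\rceil!=n!^{\,a+o(1)}$ for fixed $a\ge0$. The order of a vector of Laurent series is the least order of its entries. The degree of a vector of polynomials is the greatest degree of its entries.

Three published results are needed.

\begin{lemma}[Andr\'e \cite{Andre}; see also {\cite[Theorem 4.1]{AF}}]\label{andre}
Every $f\in\cE$ satisfies a monic linear differential equation with coefficients in $\Q[z,1/z]$.
\end{lemma}

Andr\'e's theorem gives such an equation over $\overline\Q[z,1/z]$. To descend, apply to its coefficients a $\Q$-linear map $\overline\Q\to\Q$ that fixes $1$.

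\begin{lemma}[Bombieri and Vaaler \cite{BV}]\label{siegel}
Let $M$ be an integer matrix with $a$ linearly independent rows and $b>a$ columns. Its kernel has a basis of integer vectors whose maximum norms have product at most $\det(MM^T)^{1/2}$.
\end{lemma}

\begin{lemma}[Birkhoff and Grothendieck; see \cite{HM}]\label{split}
Every vector bundle on the projective line over $\Q$ is a direct sum of line bundles $\cO(e)$, $e\in\Z$.
\end{lemma}

Next come two local lemmas. A \emph{connection} on $\Q((t))^\rho$ is a map $D\colon x\mapsto dx/dt+Bx$, where $B$ is a square matrix over $\Q((t))$. A $\Q((t))$-linear map between two spaces with connections is \emph{horizontal} if it commutes with the connections.

For a $D$-stable subspace $U\subset\Q((t))^\rho$, put $U^\circ=U\cap\Q[[t]]^\rho$. Write the matrix of $D$ in a $\Q[[t]]$-basis of $U^\circ$, and let $\res U$ be the residue of its trace at $t=0$. A change of basis adds the logarithmic derivative of a unit to the trace, so $\res U$ is well defined. We put $\res\{0\}=0$.

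\begin{lemma}\label{residues}
For a fixed connection, $\res U$ takes only finitely many values.
\end{lemma}

\begin{proof}
The exterior product of a basis of $U^\circ$ is a vector $x$ of order $0$ in an exterior power of $\Q((t))^\rho$. It satisfies $Dx=\lambda x$, where $\lambda$ has residue $\res U$. It is therefore enough to show that, in a space of dimension $\rho$, vectors $x$ of order $0$ with $Dx=\lambda x$ give at most $\rho$ different residues of $\lambda$.

Suppose that $Dx_j=\lambda_jx_j$ and $\ord x_j=0$ for $1\le j\le\rho+1$, and that the residues $r_j$ of the $\lambda_j$ are distinct. Take a linear relation $\sum_{j\in I}g_jx_j=0$ with as few terms as possible, normalized by $g_{j_0}=1$. Applying $D-\lambda_{j_0}$ gives a relation without the term $j_0$. All its coefficients must vanish, so $g_j'/g_j=\lambda_{j_0}-\lambda_j$ for $j\in I$. Hence $\ord g_j=r_{j_0}-r_j$. The terms $g_jx_j$ thus have distinct orders, and their sum cannot be zero.
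\end{proof}

\begin{lemma}\label{local}
Fix horizontal maps $\varphi_i\colon\Q((t))^\rho\to\Q((t))^{\rho_i}$, $1\le i\le m$. For a $D$-stable subspace $U$, put
\[
U_i=U\cap\bigcap_{j<i}\ker\varphi_j,\qquad b_i=\dim U_i-\dim U_{i+1}.
\]
For integers $T_1\ge\dots\ge T_m\ge0$, let $\Lambda=\{x\in U^\circ:\ord\varphi_i(x)\ge T_i\text{ for all }i\}$. Then
\[
\dim_\Q U^\circ/\Lambda=\sum_{i=1}^m b_iT_i+O(1),
\]
where the implied constant depends neither on $U$ nor on the $T_i$.
\end{lemma}

\begin{proof}
The spaces $U_i$ and $\varphi_i(U_i)$ are stable under the connections. Choose a basis of $U^\circ$ adapted to the flag $U_1^\circ\supset\dots\supset U_{m+1}^\circ$, and let $c\ge0$ be an integer bounding the orders of the poles of the matrices $\varphi_i$. If $x\in U_i^\circ$, then $t^{T_i+c}x\in\Lambda$, because the $T_i$ decrease. Also $U_{m+1}^\circ\subset\Lambda$. This proves the upper bound.

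For the lower bound, note that $\varphi_i$ is injective on $U_i^\circ/U_{i+1}^\circ$. By the theory of elementary divisors, this quotient has a basis $x_1,\dots,x_{b_i}$ with $\varphi_i(x_j)=t^{k_j}y_j$, where $k_j\in\Z$ and the $y_j$ form a basis of $\varphi_i(U_i)^\circ$. Comparing traces, we find
\[
k_1+\dots+k_{b_i}=\res U_i-\res U_{i+1}-\res\varphi_i(U_i),
\]
and this is $O(1)$ by Lemma \ref{residues}. The image of $\Lambda\cap U_i$ in $U_i^\circ/U_{i+1}^\circ$ consists of elements $x$ with $\ord\varphi_i(x)\ge T_i$. Its codimension over $\Q$ is therefore at least $\sum_j(T_i-k_j)=b_iT_i+O(1)$. Summing over $i$ completes the proof.
\end{proof}

\section{Graded Hermite--Pad\'e approximants}\label{approximants}

In this section and in Sections \ref{nonvanishing} and \ref{numerical}, we fix vectors $\eta_1,\dots,\eta_m\in\EE^N$, integers $\ell_1,\dots,\ell_N\ge0$ and real numbers $\tau_1,\dots,\tau_m\ge0$ with
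\begin{equation}\label{count}
\tau_1+\dots+\tau_m<\ell_1+\dots+\ell_N .
\end{equation}
After renumbering, $\ell_1\le\dots\le\ell_N$ and $\tau_1\ge\dots\ge\tau_m$. Unless otherwise stated, constants depend only on these data and on the choices made below.

Put $R=\Q[z,1/z]$. By Lemma \ref{andre}, there is a column vector $\mathbf f=(f_1,\dots,f_d)^T\in\cE^d$ with
\[
\mathbf f'=\Gamma\mathbf f,\qquad\Gamma\in M_d(R),
\]
such that each entry $\eta_{i\nu}$ of $\eta_i$ equals $f_{a(i,\nu)}(1)$ for some index $a(i,\nu)$. We view $R$ as a subring of $\Q[[z-1]]$, and define $Z\in M_d(\Q[[z-1]])$ by
\[
Z'=-Z\Gamma,\qquad Z(1)=I .
\]

Let $W_k\subset\Q[[z-1]]$ be the $R$-module generated by the monomials of degree at most $k$ in the entries of $Z$. It is stable under $d/dz$. It is also finitely generated and torsion free over a principal ideal domain, hence free. Its rank $\omega_k$ satisfies $1\le\omega_k\le(k+1)^{d^2}$. As these ranks do not grow exponentially, \eqref{count} allows us to fix $k$ such that
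\begin{equation}\label{graded}
\omega_{k+1}\sum_i\tau_i<\omega_k\sum_\nu\ell_\nu .
\end{equation}

Write $\omega=\omega_k$ and $\omega^+=\omega_{k+1}$. Fix $R$-bases $(w_j)$ of $W_k$ and $(w_j^+)$ of $W_{k+1}$. An element $P\in R^{N\omega}$ will be written in blocks $P_1,\dots,P_N\in R^\omega$. It represents the vector of power series
\[
\widehat P=(\widehat P_1,\dots,\widehat P_N),\qquad \widehat P_\nu=\sum_jP_{\nu,j}\,w_j\in W_k .
\]
The map $P\mapsto\widehat P$ is injective. In these coordinates, differentiation on $W_k^N$ and on $W_{k+1}$ takes the form
\[
D=\frac d{dz}+B,\qquad D^+=\frac d{dz}+B^+ .
\]
Here $B$ and $B^+$ have entries in $R$, and $B$ is block diagonal. The same formulas define $D$ and $D^+$ over $\Q(z)$, $\Q((z))$ and $\Q((1/z))$.

For $1\le i\le m$, we define the remainder $\Psi_iP\in\Q((z))^{\omega^+}$ by the identity
\begin{equation}\label{Psi}
\sum_{\nu=1}^N\sum_{b=1}^d\widehat P_\nu\,Z_{a(i,\nu),b}\otimes f_b=\sum_{j=1}^{\omega^+}w_j^+\otimes(\Psi_iP)_j
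\qquad\text{in }W_{k+1}\otimes_R\Q((z)).
\end{equation}
Thus $\Psi_i$ is a matrix whose entries are $R$-linear combinations of $f_1,\dots,f_d$.

\begin{lemma}\label{horizontal}
We have $\Psi_iD=D^+\Psi_i$. For $P\in R^{N\omega}$ we also have
\begin{equation}\label{evaluate}
\widehat P(1)\cdot\eta_i=\sum_jw_j^+(1)\,(\Psi_iP)_j(1).
\end{equation}
\end{lemma}

\begin{proof}
The tensor product is taken over $R$, and $\Gamma$ has entries in $R$. So the equations $Z'=-Z\Gamma$ and $\mathbf f'=\Gamma\mathbf f$ show that $\sum_bZ_{a,b}\otimes f_b$ has derivative zero for every $a$. Differentiating \eqref{Psi} gives the first claim. For the second, apply the map $w\otimes g\mapsto w(1)g(1)$, which is well defined on $W_{k+1}\otimes_R(Rf_1+\dots+Rf_d)$, and use $Z(1)=I$.
\end{proof}

For integers $n\ge1$ and $e$, our space of approximants is
\[
\cS_n(e)=\left\{P\in\Q[z]^{N\omega}:\ \deg P_\nu\le\ell_\nu n-e,\ \ \ord_{z=0}\Psi_iP\ge\lceil\tau_in\rceil\ \text{ for all }\nu,i\right\}.
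\]
Choose positive integers $b_0,c_0$ such that $b_0z^{c_0}B$ and $b_0z^{c_0}B^+$ have entries in $\Z[z]$, and put $\Theta=b_0z^{c_0}D$. Since $B$ is block diagonal, $\Theta$ raises the degree of each block by at most a fixed integer $c_1\ge c_0$. Since $b_0z^{c_0}D^+$ does not lower the order at $0$, Lemma \ref{horizontal} gives
\begin{equation}\label{Theta}
\Theta\,\cS_n(e)\subset\cS_n(e-c_1).
\end{equation}

\section{Non-vanishing}\label{nonvanishing}

Call a $\Q(z)$-subspace $U\subset\Q(z)^{N\omega}$ \emph{differential} if $DU\subset U$. Let $\cV_U$ be the subbundle with generic fibre $U$ of the trivial bundle of rank $N\omega$ on the projective line. Then $\deg\cV_U\le0$.

Let $\cV_{U,n}$ be the subsheaf of $\cV_U(\ell_Nn\cdot\infty)$ defined by the conditions
\[
\ord_{z=0}\Psi_iP\ge\lceil\tau_in\rceil\quad\text{at }0,\qquad \ord_{z=\infty}P_\nu\ge-\ell_\nu n\quad\text{at }\infty .
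\]
It is a vector bundle with generic fibre $U$. Its sections away from $0$ and $\infty$ form the module $U\cap R^{N\omega}$, and
\[
H^0\bigl(\cV_{U,n}(-e\cdot\infty)\bigr)=U\cap\cS_n(e).
\]

We apply Lemma \ref{local} to the two completions of $U$. At $0$ we take $t=z$ and the maps $\Psi_1,\dots,\Psi_m$, and we call the resulting ranks $b_i(U)$. At $\infty$ we take $t=1/z$, the connection $-z^2D$ and the projections $P\mapsto P_\nu$, and we call the resulting ranks $a_\nu(U)$. The projections are horizontal because $B$ is block diagonal. Note that $\sum_\nu a_\nu(U)=\dim U$. Put
\[
s(U)=\sum_\nu a_\nu(U)\,\ell_\nu-\sum_ib_i(U)\,\tau_i .
\]

\begin{lemma}\label{degree}
Uniformly in $n$ and in the differential subspace $U$,
\[
\deg\cV_{U,n}=\deg\cV_U+s(U)\,n+O(1).
\]
\end{lemma}

\begin{proof}
The bundle $\cV_U(\ell_Nn\cdot\infty)$ has degree $\deg\cV_U+\ell_Nn\dim U$. By Lemma \ref{local}, the conditions at $0$ lower the degree by $\sum_ib_i(U)\tau_in+O(1)$. The conditions at $\infty$ say that $z^{-\ell_Nn}P_\nu$ has order at least $(\ell_N-\ell_\nu)n$ in $1/z$. By the same lemma, they lower the degree by $\sum_\nu a_\nu(U)(\ell_N-\ell_\nu)n+O(1)$.
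\end{proof}

\begin{lemma}\label{nonzero}
There are a proper subspace $\cX\subset\Q^N$ and a number $\delta>0$, both independent of $n$, with the following property. For all large $n$ and all $x\in\Q^N\setminus\cX$, there is $P\in\cS_n(\lceil\delta n\rceil)$ with $\widehat P(1)\cdot x\ne0$.
\end{lemma}

\begin{proof}
For the whole space we have $a_\nu=\omega$ and $b_i\le\omega^+$, so $s>0$ by \eqref{graded}. Fix a differential subspace $U$ with $s(U)>0$ whose dimension $\rho$ is as small as possible. By Lemma \ref{degree},
\begin{equation}\label{bounded}
\deg\cV_{U',n}\le c_2\qquad\text{for all $n$ and all differential }U'\subsetneq U .
\end{equation}

By Lemma \ref{split}, $\cV_{U,n}\cong\cO(e_1)\oplus\dots\oplus\cO(e_\rho)$ with $e_1\ge\dots\ge e_\rho$. Accordingly, $U\cap R^{N\omega}$ has an $R$-basis $P^{(1)},\dots,P^{(\rho)}$, depending on $n$, such that for every $e\in\Z$
\begin{equation}\label{basis}
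U\cap\cS_n(e)=\Bigl\{\sum_hg_hP^{(h)}:\ g_h\in\Q[z],\ \deg g_h\le e_h-e\Bigr\}.
\end{equation}
Since $U$ is fixed, Lemma \ref{degree} gives $e_1\ge s(U)n/\rho-O(1)$.

We claim that $e_j-e_{j+1}\le c_1$ for all $j<\rho$ when $n$ is large. Otherwise, let $j$ be the first index with $e_j-e_{j+1}>c_1$, and let $U'$ be the $\Q(z)$-span of $P^{(1)},\dots,P^{(j)}$. For $h\le j$, we have $\Theta P^{(h)}\in U\cap\cS_n(e_h-c_1)$ by \eqref{Theta}. As $e_h-c_1>e_{j+1}$, formula \eqref{basis} shows that $\Theta P^{(h)}\in U'$. Hence $U'$ is differential. But
\[
\deg\cV_{U',n}=e_1+\dots+e_j\ge j\,(e_1-\rho c_1),
\]
which contradicts \eqref{bounded} for large $n$. The claim follows. With $\delta=s(U)/(2\rho)$, we conclude that every $P^{(h)}$ lies in $\cS_n(\lceil\delta n\rceil)$ for large $n$.

Now put
\[
\cX=\{x\in\Q^N:\ \widehat P(1)\cdot x=0\text{ for all }P\in U\cap R^{N\omega}\}.
\]
The module $U\cap R^{N\omega}$ is non-zero and stable under $D$, and a non-zero vector of power series has a non-zero derivative of some order at $1$. So $\cX\ne\Q^N$. If $x\notin\cX$, then $\widehat P(1)\cdot x\ne0$ for at least one of the basis elements $P=P^{(h)}$.
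\end{proof}

\section{Common factors}

Suppose that the coefficients of a polynomial of degree $K$ have denominator $n!^{\,A}$. Then its value at $p/q$ has denominator $n!^{\,A}q^K$. If the leading coefficients have smaller denominators, a power of $\gcd(q,n!)$ can be cancelled.

\begin{lemma}\label{common}
Let $A,J,K$ be integers with $0\le J\le\min\{A,K\}$, and put
\begin{equation}\label{shape}
\ell_j=A-\max\{0,\,j-K+J\},\qquad0\le j\le K .
\end{equation}
Let $\Phi(Y)=\sum_{j=0}^KQ_jY^j$ with $n!^{\,\ell_j}Q_j\in\Z$. Then, for all integers $p$ and $q\ge1$, the number $n!^{\,A}q^K\Phi(p/q)$ is an integer divisible by $\gcd(q,n!)^J$.
\end{lemma}

\begin{proof}
The $j$th term is $(n!^{\,\ell_j}Q_j)\,p^j\,n!^{\,A-\ell_j}q^{K-j}$, and $(A-\ell_j)+(K-j)\ge J$.
\end{proof}

The exponents \eqref{shape} satisfy
\begin{equation}\label{area}
\sum_{j=0}^K\ell_j=(K+1)A-\frac{J(J+1)}2 .
\end{equation}
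So the loss in the count \eqref{count} is quadratic in $J$, while the logarithm of the common factor is linear in $J$. This is the source of the gain in Theorem \ref{main}.

\section{Numerical linear forms}\label{numerical}

\begin{theorem}\label{forms}
Let $\eta_1,\dots,\eta_m\in\EE^N$. Let the integers $\ell_1,\dots,\ell_N\ge0$ and the real numbers $\tau_1,\dots,\tau_m\ge0$ satisfy \eqref{count}. Then there is a proper subspace $\cX\subset\Q^N$ with the following property. For every $\varepsilon>0$, all $n\ge n_0(\varepsilon)$ and all $x\in\Q^N\setminus\cX$, there is $Q\in\Q^N$ such that
\[
Q\cdot x\ne0,\qquad n!^{\,\ell_\nu}Q_\nu\in\Z\quad(1\le\nu\le N),\qquad|Q\cdot\eta_i|\le n!^{\,-\tau_i+\varepsilon}\quad(1\le i\le m).
\]
\end{theorem}

\begin{proof}
Take $\cX$ and $\delta$ from Lemma \ref{nonzero}. Fix $\kappa$ with $0<\kappa<\min\{\delta,1\}$, and put $t=\lfloor\kappa n\rfloor$. The constants below do not depend on $\kappa$, $n$ or $x$, and $n$ is taken large in terms of $\kappa$. We first find a small approximant, then differentiate it, and finally evaluate at $z=1$.

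Write a vector of polynomials as $P=\sum_jv_jz^j/j!$. Call $P$ \emph{integral} if all the $v_j$ are integer vectors, and let $|P|$ be the largest absolute value of their entries. Choose an integer $c_3\ge0$ such that the matrices $z^{c_3}\Psi_i$ have entries in $\cE$, and write $z^{c_3}\Psi_i=\sum_hG_{i,h}z^h/h!$. Then
\begin{equation}\label{product}
z^{c_3}\Psi_iP=\sum_{h\ge0}\Biggl(\sum_{j\le h}\binom hjG_{i,h-j}\,v_j\Biggr)\frac{z^h}{h!}.
\end{equation}
Hence $\cS_n(0)$ is defined by $O(n)$ linear equations in the $O(n)$ entries of the $v_j$. After clearing denominators, these equations have integer coefficients of size at most $c_4^n$. By Lemma \ref{siegel} and Hadamard's inequality, $\cS_n(0)$ has a basis of integral vectors $P$ with $\prod|P|\le c_5^{n^2}$.

Consider the linear map $\cS_n(0)\to\Q^{t+1}$ that sends $P$ to the first $t+1$ Taylor coefficients of $\widehat P\cdot x$ at $z=1$. Let $P^*$ be the approximant given by Lemma \ref{nonzero}. The vectors $(z-1)^jP^*$, $0\le j\le t$, lie in $\cS_n(0)$, and their images form a triangular matrix with non-zero diagonal. So the map is surjective, and at least $t+1$ of our basis vectors have non-zero image. Every basis vector has $|P|\ge1$. Consequently there is an integral $P\in\cS_n(0)$ with
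\[
|P|\le c_5^{n^2/(t+1)}\le c_5^{n/\kappa},\qquad j_0:=\ord_{z=1}(\widehat P\cdot x)\le t .
\]

Put $V=\Theta^{j_0}P$. On power series, $\Theta$ acts as $b_0z^{c_0}\,d/dz$, and therefore
\[
\widehat V(1)\cdot x\ne0 .
\]
By \eqref{Theta}, $V\in\cS_n(-c_1t)$. Differentiation and multiplication by elements of $\Z[z]$ preserve integrality, so $V$ is integral. All degrees involved are $O(n)$, so each application of $\Theta$ multiplies the norm by $O(n^{c_1})$. Thus
\[
|V|\le n!^{\,c_6\kappa}.
\]

In the expansion \eqref{product} for $V$, the coefficient of $z^h/h!$ has entries of size at most $c_7^{h+1}|V|$, and it vanishes for $h<\lceil\tau_in\rceil$. Evaluating at $z=1$ and using \eqref{evaluate}, we get
\[
|\widehat V(1)\cdot\eta_i|\le c_8\,|V|\sum_{h\ge\lceil\tau_in\rceil}\frac{c_7^{h+1}}{h!}\le n!^{\,-\tau_i+c_9\kappa}.
\]

It remains to adjust the denominators. Let $b_1$ be a common denominator of the rational numbers $w_j(1)$. Since $V$ is integral and $\deg V_\nu\le\ell_\nu n+c_1t$, we have $b_1(\ell_\nu n+c_1t)!\,\widehat V_\nu(1)\in\Z$. The number
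\[
\Delta=b_1\prod_{\nu=1}^N\frac{(\ell_\nu n+c_1t)!}{n!^{\,\ell_\nu}}
\]
is a product of positive integers, and $\Delta\le n!^{\,c_{10}\kappa}$. If $(c_9+c_{10})\kappa\le\varepsilon$, then $Q=\Delta\widehat V(1)$ has all the required properties.
\end{proof}

In the applications, we describe $\eta_i$ by the linear form $Q\mapsto Q\cdot\eta_i$, and we call $\tau_i$ the \emph{weight} of this form.

\section{The irrationality measure}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that, for infinitely many $n$, there is a pair $(p,q)$ with $1\le q\le n!^{\,C}$ for which \eqref{mainineq} fails. Passing to a subsequence, we may assume that
\[
\frac{\log q}{\log n!}\to\sigma_0,\qquad\theta(q,n)\to\theta,\qquad0\le\theta\le\min\{1,\sigma_0\}.
\]
Put $\sigma=\sigma_0+\varepsilon/8$, $\mu_0=2\sigma-\theta^2$ and $\mu=\mu_0+\varepsilon/4$. Then $0<\mu_0<\mu$, and for large $n$ in the subsequence
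\begin{equation}\label{close}
q\le n!^{\,\sigma},\qquad\left|\xi-\frac pq\right|\le n!^{\,-\mu}.
\end{equation}

Fix $\gamma$ with $\mu_0<\gamma<\sqrt{\mu_0\mu}$. For a positive integer $K$, put $A=\lceil\sigma K\rceil$ and $J=\lfloor\theta K\rfloor$, and define $\ell_0,\dots,\ell_K$ by \eqref{shape}. The Taylor coefficients $\Phi^{(i)}(\xi)/i!$ of $\Phi(Y)=\sum_{j=0}^KQ_jY^j$ are linear forms in $Q$ with coefficients in $\EE$. Give them the weights
\[
\tau_i=\max\{0,\,\gamma K-\mu i\},\qquad0\le i\le K .
\]
By \eqref{area} and a direct summation,
\[
\sum_j\ell_j=\frac{\mu_0}2K^2+O(K),\qquad\sum_i\tau_i\le\frac{\gamma^2}{2\mu}K^2+O(K).
\]
We may therefore fix $K$ so large that \eqref{count} holds and $(\gamma-\mu_0)K>5$.

Let $\cX$ be the subspace given by Theorem \ref{forms}. Only finitely many rational numbers $\beta$ satisfy $(1,\beta,\dots,\beta^K)\in\cX$, because they are roots of a fixed non-zero polynomial. By \eqref{close}, $p/q$ tends to the irrational number $\xi$, so it is eventually none of them. Theorem \ref{forms}, with its $\varepsilon$ equal to $1$, now gives a polynomial $\Phi$ with $\Phi(p/q)\ne0$ and
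\[
|\Phi(p/q)|\le\sum_{i=0}^K n!^{\,-\tau_i+1}\,n!^{\,-\mu i}\le n!^{\,-\gamma K+2}.
\]
On the other hand, Lemma \ref{common} gives, for large $n$,
\[
|\Phi(p/q)|\ge\frac{\gcd(q,n!)^J}{n!^{\,A}q^K}\ge n!^{\,\theta^2K-2\sigma K-3}=n!^{\,-\mu_0K-3}.
\]
These two bounds contradict the choice of $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Taking $q=n!$ in \eqref{mainineq} gives $\|n!\,\xi\|>n!^{\,-\varepsilon}$ for large $n$. Next let $p/q$ run through the convergents of $\xi$, and put $n=S(q)$. Then $n\to\infty$ and $q=n!^{\,\theta(q,n)}$. Since $|\xi-p/q|<q^{-2}$, inequality \eqref{mainineq} forces $\theta(q,n)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sums}]
Replacing $f(z)$ by $f(rz)$, we may assume that $r=1$. Let $d_n$ be the least common denominator of $a_0,\dots,a_n$, and put $\theta_n=\theta(q_n,n)$. Since $q_n$ divides $d_n\,n!$, we have
\[
\gcd(q_n,n!)\le q_n\le d_n\gcd(q_n,n!),
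\]
and so $q_n=n!^{\,\theta_n+o(1)}$. Theorem \ref{main} and the growth condition on the $a_j$ give
\[
n!^{\,\theta_n^2-2\theta_n+o(1)}\le\left|f(1)-\frac{p_n}{q_n}\right|\le n!^{\,-1+o(1)}.
\]
Hence $(1-\theta_n)^2\le o(1)$, that is, $\theta_n\to1$. This proves both estimates. They imply $|f(1)-p_n/q_n|>q_n^{-2}$ for large $n$, so $p_n/q_n$ is then not a convergent.
\end{proof}

\section{Greatest common divisors}

Bugeaud, Corvaja and Zannier \cite{BCZ} proved that $\gcd(a^n-1,b^n-1)=e^{o(n)}$ for multiplicatively independent integers $a,b\ge2$. Levin \cite{Levin} extended this to polynomials in several $S$-units. Corvaja and Zannier \cite{CZ} determined when the quotient of two linear recurrences can be an integer infinitely often. These results rest on the Subspace Theorem for a fixed finite set of primes. Theorem \ref{forms} gives analogues for sequences of factorial growth. As in \cite{Levin}, the auxiliary polynomial will be taken from the ideal generated by the two given polynomials.

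\begin{theorem}\label{gcd}
Let $s\ge1$, and let $\xi_1,\dots,\xi_s\in\EE$ be such that $1,\xi_1,\dots,\xi_s$ are linearly independent over $\Q$. Let $u=u(n)=(u_0,\dots,u_s)$ be a sequence in $\Z^{s+1}$ with
\[
n!\mid u_0,\qquad u_0=n!^{\,1+o(1)},\qquad|u_i-u_0\xi_i|\le n!^{\,o(1)}\quad(1\le i\le s).
\]
\begin{enumerate}
\item[(a)] If $F\in\Z[X_0,\dots,X_s]$ is not constant, then $|F(u)|=n!^{\,k+o(1)}$ for some integer $k\ge1$.
\item[(b)] If $F,G\in\Z[X_0,\dots,X_s]$ are non-zero and coprime over $\Q$, then
\[
\gcd\bigl(F(u),G(u)\bigr)=n!^{\,o(1)}.
\]
\end{enumerate}
\end{theorem}

For the proof, put
\[
y=\Bigl(\frac1{u_0},\frac{u_1}{u_0},\dots,\frac{u_s}{u_0}\Bigr),\qquad\zeta=(0,\xi_1,\dots,\xi_s).
\]
Each coordinate of $y-\zeta$ has absolute value at most $n!^{\,-1+o(1)}$. For $H\in\Q[Y_0,\dots,Y_s]$ and a multi-index $\alpha$, let $H_\alpha\in\EE$ be the coefficient of $(Y-\zeta)^\alpha$ in $H$.

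\begin{lemma}\label{size}
If $H\in\Q[Y_0,\dots,Y_s]$ is non-zero and has order $\mu\ge0$ at $\zeta$, then $|H(y)|=n!^{\,-\mu+o(1)}$. In particular, $H(y)\ne0$ for large $n$.
\end{lemma}

\begin{proof}
The upper bound follows from Taylor's formula. We prove the lower bound by induction on $d=\deg H$. The case $d=0$ is trivial.

Suppose first that $\mu=d\ge1$, so that $H$ is a form in $Y-\zeta$. Its partial derivatives of order $d-1$ are rational polynomials of degree at most one that vanish at $\zeta$. By the linear independence of $1,\xi_1,\dots,\xi_s$, they are multiples of $Y_0$. Hence $H=cY_0^d$ and $H(y)=cu_0^{-d}$, as required.

Now let $\mu<d$, and suppose that $|H(y)|\le n!^{\,-\mu-\gamma}$ for infinitely many $n$, where $0<\gamma\le1$. Choose $\beta$ with $|\beta|=\mu$ and $H_\beta\ne0$. Every polynomial $\Phi=\sum_{|\nu|\le\mu}Q_\nu Y^\nu$ satisfies
\begin{equation}\label{identity}
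H_\beta\Phi=\Phi_\beta H+\sum_{\substack{|\alpha|\le\mu\\ \alpha\ne\beta}}(H_\beta\Phi_\alpha-\Phi_\beta H_\alpha)(Y-\zeta)^\alpha-\Phi_\beta\sum_{|\alpha|>\mu}H_\alpha(Y-\zeta)^\alpha .
\end{equation}
Let $N$ be the number of multi-indices $\nu$ with $|\nu|\le\mu$. Put $\gamma'=\gamma/(2N)$ and $\ell_\nu=\mu+1-|\nu|$. Give the linear form $\Phi_\beta$ the weight $1-\gamma+\gamma'$. Give each form $H_\beta\Phi_\alpha-\Phi_\beta H_\alpha$ in \eqref{identity} the weight $\mu+1-|\alpha|+\gamma'$. The weights add up to $\sum_\nu\ell_\nu-\gamma/2$, so Theorem \ref{forms} applies.

By the induction hypothesis, a fixed non-zero polynomial of degree at most $\mu$ does not vanish at $y$ for large $n$. So the vector $(y^\nu)_{|\nu|\le\mu}$ is eventually outside $\cX$. Taking $\varepsilon=\gamma'/2$ and using \eqref{identity}, we obtain, for infinitely many $n$, a polynomial $\Phi$ with
\[
0<|\Phi(y)|\le n!^{\,-\mu-1-\gamma'/2+o(1)}.
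\]
But $u_0^{\mu+1}\Phi(y)=\sum_\nu(u_0^{\ell_\nu}Q_\nu)(u_0^{|\nu|}y^\nu)$ is an integer, and $u_0=n!^{\,1+o(1)}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gcd}]
Let $F^h(T,X_0,\dots,X_s)$ be the homogenization of $F$. For a form $B$ of degree $j$ in these $s+2$ variables, put $B^\flat=B(Y_0,1,Y_1,\dots,Y_s)$. Then
\begin{equation}\label{flat}
B(1,u)=u_0^j\,B^\flat(y).
\end{equation}

(a) Let $\mu$ be the order of $(F^h)^\flat$ at $\zeta$. By \eqref{flat} and Lemma \ref{size}, $|F(u)|=n!^{\,\deg F-\mu+o(1)}$. Clearly $\mu\le\deg F$. If equality held, the first case in the proof of Lemma \ref{size} would give $F^h=cT^{\deg F}$, and $F$ would be constant.

(b) Fix $\gamma$ with $0<\gamma<1$. The forms of degree $j$ make up a space of dimension $h(j)=\binom{j+s+1}{s+1}$. Let $I_j$ be the subspace of those that lie in the ideal $(F^h,G^h)$. As $F^h$ and $G^h$ are coprime, for large $j$ we have
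\begin{align*}
\dim I_j&=h(j-\deg F)+h(j-\deg G)-h(j-\deg F-\deg G)\\
&=h(j)+O(j^{s-1}).
\end{align*}
The map $B\mapsto B^\flat$ is injective on $I_j$, and $I_j^\flat\subset I_{j+1}^\flat$ because $X_0I_j\subset I_{j+1}$.

For a large integer $K$, choose a basis $B_1^\flat,\dots,B_N^\flat$ of $I_{K-1}^\flat$ adapted to this chain. Here $B_\nu\in I_{j_\nu}$, and exactly $\dim I_j$ of the degrees $j_\nu$ are at most $j$, for each $j<K$. After scaling, each $B_\nu$ lies in the ideal generated by $F^h$ and $G^h$ over $\Z$. Then every $B_\nu(1,u)$ is a multiple of $g=\gcd(F(u),G(u))$.

Put $\Phi=\sum_\nu Q_\nu B_\nu^\flat$ and $\ell_\nu=K-j_\nu$. For $|\alpha|<K$, give the linear form $\Phi_\alpha$ the weight $\tau_\alpha=K-|\alpha|-\gamma/2$. Then
\[
\sum_\nu\ell_\nu=\sum_{j<K}\dim I_j=\sum_{j<K}h(j)+O(K^s),\qquad
\sum_\alpha\tau_\alpha=\sum_{j<K}h(j)-\frac\gamma2\,h(K-1).
\]
Since $h(K-1)$ has order $K^{s+1}$, we can fix $K$ so that \eqref{count} holds.

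The polynomials $B_\nu^\flat$ are linearly independent. By Lemma \ref{size}, the vector $(B_\nu^\flat(y))_\nu$ is therefore outside $\cX$ for large $n$. Theorem \ref{forms} with $\varepsilon=\gamma/4$ and Taylor's formula give a polynomial $\Phi$ with
\[
0<|\Phi(y)|\le n!^{\,-K+3\gamma/4+o(1)}.
\]
By \eqref{flat}, the number $u_0^K\Phi(y)=\sum_\nu(u_0^{\ell_\nu}Q_\nu)B_\nu(1,u)$ is a non-zero multiple of $g$. Hence $1\le g\le n!^{\,\gamma}$ for large $n$.
\end{proof}

\begin{corollary}
Let $u$ be as in Theorem \ref{gcd}, and let $F,G\in\Z[X_0,\dots,X_s]$ be non-zero. If $G(u)$ divides $F(u)$ for infinitely many $n$, then $G$ divides $F$ over $\Q$.
\end{corollary}

\begin{proof}
By part (a), a common factor of $F$ and $G$ does not vanish at $u$ for large $n$, so we may assume that $F$ and $G$ are coprime. Part (b) then gives $|G(u)|=n!^{\,o(1)}$ along an infinite sequence of $n$. By part (a), $G$ is constant.
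\end{proof}

\begin{corollary}
Let $A_n=\sum_{j\le n}n!/j!$ and $D_n=\sum_{j\le n}(-1)^jn!/j!$ be the numbers of arrangements and of derangements of $n$ objects. Then each of
\[
\gcd(A_n,n!),\qquad\gcd(D_n,n!),\qquad\gcd(A_n,D_n),\qquad\gcd(D_n,n!+1)
\]
is $n!^{\,o(1)}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{gcd} with $u=(n!,A_n,D_n)$, $\xi_1=e$ and $\xi_2=1/e$.
\end{proof}

\end{document}
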